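\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assu}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\vare}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\bve}{\bm{\varepsilon}}
\newcommand{\bG}{\bm{\Gamma}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cC}{\mathcal{C}}
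\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\T}{\top}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title{Estimating functional GARCH dynamics at rate $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The functional GARCH model treats each trading day as a curve in order to make efficient use of high-frequency data. Its published estimators converge at rate $\sqrt n$ in the number of days, just as for daily returns, and more slowly if the operators have infinite rank. This paper shows that a much faster rate is possible. Suppose that the innovation curves are Gaussian with an unknown covariance, which is only required to degenerate at most polynomially on fine grids. For analytic kernels of arbitrary rank, the day-to-day change of the volatility curve can then be forecast with error $O_P(\log^2n/n)$. In the finite-dimensional model, all parameters apart from one scale factor can be estimated with error $O_P(\log n/n)$. No procedure improves on $1/n$ uniformly over these innovations, even if the curves are observed completely. In the one-factor model, an explicit estimator is asymptotically normal at the exact rate $n$. The main upper bound is non-asymptotic, covers non-Gaussian innovations, and does not require the returns to have a finite variance.
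\medskip\\
\noindent{\bf Keywords:} Financial time series; Functional data; GARCH processes; High-frequency data; Minimax rates; Superconsistency

\noindent{\bf MSC 2020:} Primary: 62M10, 62R10; Secondary: 62C20, 62P20
\end{abstract}

\section{Introduction}
\label{sec:intro}

The ARCH and GARCH processes of Engle (1982) and Bollerslev (1986) describe volatility through one return per day, and their parameters are estimated from $n$ days with an error of order $n^{-1/2}$ (Berkes et al., 2003). Prices are now recorded many times a day. To make use of such records, H\"ormann et al.\ (2013) formulated an ARCH model for intra-day return curves. Aue et al.\ (2017) added lagged volatility to it and suggested that smoothness of the curves might be turned into statistical efficiency. Their model is the subject of this paper.

\begin{definition}
Let $(\vare_i)$ be independent and identically distributed random elements of $\cC[0,1]$. The sequence $(y_i\colon i\ge1)$ is an fGARCH(1,1) process with parameter $\theta=(\delta,\alpha,\beta)$ if
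\begin{equation}\label{model}
y_i=\sigma_i\vare_i,\qquad \sigma_{i+1}^2=\delta+\alpha y_i^2+\beta\sigma_i^2,
\end{equation}
and $\sigma_1\in\cC[0,1]$ is independent of $(\vare_i\colon i\ge1)$. Here $\delta$ is a positive function, and $\alpha$ and $\beta$ are integral operators on $[0,1]$ with nonnegative kernels $\alpha(t,s)$ and $\beta(t,s)$.
\end{definition}

Aue et al.\ (2017) gave conditions for stationarity and, for parameters spanned by finitely many known functions, a least squares estimator with rate $\sqrt n$. Cerovecki et al.\ (2019) weakened the stationarity conditions and, in search of efficiency, proposed a quasi-likelihood estimator. Its rate is again $\sqrt n$. For operators of infinite rank, K\"uhnert (2020) and K\"uhnert et al.\ (2025) derived Yule--Walker estimators with slower rates, and Aue et al.\ (2026) carried this approach over to conditional covariance operators. In none of these results does a whole curve yield a better rate than a single daily return.

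It is shown here that it does. Under Gaussian and many other innovations, $m$ points of a curve are worth $m$ independent observations up to logarithmic factors, even if they are strongly correlated and the correlation is unknown. This remains true until $m$ is of order $n$. The volatility dynamics can therefore be estimated with an error of order $1/n$, up to logarithms, and for analytic kernels no finite-dimensionality is needed. A lower bound shows that the gain ends there. Only the overall level of volatility is excluded from the improvement, and necessarily so.

Several earlier ideas are related. Visser (2011) used intra-day volatility proxies to reduce the asymptotic variance of scalar GARCH estimators. If the innovations are known to be locally Brownian, quadratic variation recovers the volatility exactly, and similar phenomena are familiar from fixed-domain asymptotics (Ying, 1991; Stein, 1999). Such arguments need the local form of the covariance. None is assumed here, so that the nuisance parameter has about $n^2$ free entries, and the lower bound shows that exact recovery is then impossible. That scalar scale factors become visible in high dimension is known from work on Tyler's estimator (Zhang et al., 2016). The nuisance parameter is removed below by exchanging the residuals of two days, in the spirit of Kalbfleisch (1978), Liang and Qin (2000) and the betting tests of Podkopaev et al.\ (2023). The passage from pairwise tests to an estimator follows Birg\'e (2006) and Baraud et al.\ (2017). The main new ingredient is Theorem \ref{th-swap}: the exchange test keeps its power, up to a constant, when the covariance is known only to within a constant factor.

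Section \ref{sec:structure} contains the assumptions and this inequality. The estimator, its rates and the lower bound are presented in Section \ref{sec:estimation}. Examples and limitations are discussed in Section \ref{sec:examples}, and all proofs are collected in Section \ref{sec:proofs}.

\section{Structure}
\label{sec:structure}

Write $\|\cdot\|_\infty$ for the supremum norm of functions, kernels and parameter triples, $\|\cdot\|$ for the operator norm on $\cC[0,1]$ or $\mathbb R^m$, $\|\cdot\|_\cS$ for the Hilbert--Schmidt norm of a matrix, and $|\cdot|$ for the Euclidean norm. For a function $x$, let
\[
\bx=\big(x(1/m),x(2/m),\ldots,x(1)\big)^\T
\qquad\mbox{and}\qquad
\|x\|_m^2=\frac1m|\bx|^2 .
\]
Set $\bG_m=\E[\bve_1\bve_1^\T]$. If $\gamma_i$ denotes the operator with kernel $\alpha(t,s)\vare_i^2(s)+\beta(t,s)$, then $\sigma_{i+1}^2=\delta+\gamma_i\sigma_i^2$.

\begin{assu}\label{assu}
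There are constants $K\ge1$, $p\ge0$, $0<\rho<1$ and $0<\nu\le1$ such that\\
(A1) $\theta$ belongs to a known set $\Theta$ of continuous triples, compact with respect to $\|\cdot\|_\infty$, all of which satisfy $K^{-1}\le\delta\le K$, $0\le\alpha,\beta\le K$ and $\|\beta^k\|\le K\rho^k$ for $k\ge1$;\\
(A2) $\E[\|\gamma_k\cdots\gamma_1\|^\nu]\le K\rho^k$ for $k\ge1$, $\sigma_1^2\ge K^{-1}$ and $\E[\|\sigma_1^2\|_\infty^\nu]\le K$; and\\
(A3) $\E[\|\vare_1\|_\infty^4]\le K$ and $\|\bG_m^{-1}\|\le Km^p$ for $m\ge1$.
\end{assu}

Given the moment bound in (A3), part (A2) holds for the stationary solution, with suitable constants, whenever $\E[\log\|\gamma_k\cdots\gamma_1\|]<0$ for some $k$, because a small moment of this norm is then less than one. The case $k=1$ is the stationarity condition of Aue et al.\ (2017) in $\cC[0,1]$. In particular, $y_i$ may have infinite variance. The second condition in (A3) says that the innovations are not infinitely smooth. Their variance function is not prescribed.

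Replacing $(\delta,\alpha,\sigma_i^2,\vare_i^2)$ by $(c\delta,c\alpha,c\sigma_i^2,\vare_i^2/c)$ leaves the observations unchanged. The targets of estimation are therefore $\theta$ up to this scale factor, and the change from today's volatility curve to tomorrow's,
\[
v_n=\log\sigma_{n+1}-\log\sigma_n .
\]
Section \ref{sec:examples} explains why fixing the variance of the innovations would not make the level estimable at a faster rate.

The innovation law enters the results through the whitened vectors $\bz_i=\bG_m^{-1/2}\bve_i$ and the two numbers
\[
\kappa_m=\max\bigg\{1,\ \sup_{\bA\ne\mathbf 0}\frac{\Var(\bz_1^\T\bA\bz_1)}{\|\bA\|_\cS^2}\bigg\},
\qquad
\pi_{r,m}=P\bigg\{\bigg\|\frac1r\sum_{i=1}^r\bz_i\bz_i^\T-\bI\bigg\|>\frac16\bigg\}.
\]
For centered Gaussian innovations, $\kappa_m=2$ for every covariance, and $\pi_{r,m}$ is exponentially small in $r$ if $m\le r/200$.

Let $\bS$ be positive definite, let $Q(\bx)=\bx^\T\bS^{-1}\bx$, and let $\bR=\diag(R_1,\ldots,R_m)$ have positive diagonal. Define
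\begin{equation}\label{w-def}
w(\bx,\bx';\bR,\bS)=
\frac{Q(\bR\bx)+Q(\bR^{-1}\bx')-Q(\bx)-Q(\bx')}
{1+\|\bS^{-1/2}(\bR-\bI)\bS^{1/2}\|_\cS^2+\|\bS^{-1/2}(\bR^{-1}-\bI)\bS^{1/2}\|_\cS^2},
\end{equation}
and let $\psi(x)=\max\{-1/2,\min\{x,1/2\}\}$. The numerator in \eqref{w-def} is the loss in Gaussian fit caused by rescaling two residual vectors in opposite directions.

\begin{theorem}\label{th-swap}
Assume that (A3) holds.

(i) For all positive diagonal matrices $\bD_1,\bD_2$, all positive definite $\bS$ and all $\lambda>0$,
\[
\E\big[1+\psi\big(\lambda\, w(\bD_1\bve_1,\bD_2\bve_2;\bD_2\bD_1^{-1},\bS)\big)\big]=1 .
\]

(ii) If $\|\bG_m^{1/2}\bS^{-1}\bG_m^{1/2}-\bI\|\le1/4$ and $0<\lambda\le1/(840\kappa_m)$, then, for all positive diagonal $\bR$,
\[
\E\bigg[\frac1{1+\psi\big(\lambda\, w(\bve_1,\bve_2;\bR,\bS)\big)}\bigg]
\le1-\frac\lambda{10}\min\bigg\{1,\ \sum_{k=1}^m\log^2R_k\bigg\}.
\]
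\end{theorem}

The right-hand side in (ii) contains a sum over the grid rather than an average, and it does not involve $\bG_m$. The Gaussian case shows where this comes from.

\begin{cor}\label{cor-kl}
For every positive definite $\bG$, the two Kullback--Leibler divergences between $N(\mathbf0,\bG)$ and $N(\mathbf0,\bR\bG\bR)$ add up to at least $2\sum_{k=1}^m\log^2R_k$.
\end{cor}

To leading order as $\bR\to\bI$, this is the value for independent coordinates. Intra-day correlation thus never reduces the Fisher information on the volatility. The infinitesimal form of the corollary is the inequality $\bG\circ\bG^{-1}\ge\bI$ of Fiedler (1961) for the entrywise product.

\section{Estimation}
\label{sec:estimation}

Suppose that $y_1,\ldots,y_n$ have been observed. Let $r=\lfloor n/5\rfloor$ and choose a grid size $m\le n$. For a candidate $\vt=(\delta',\alpha',\beta')\in\Theta$, compute the fitted volatilities and residuals
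\[
\sigma_1^2(\vt)=\delta',\qquad
\sigma_{i+1}^2(\vt)=\delta'+\alpha'y_i^2+\beta'\sigma_i^2(\vt),\qquad
e_i(\vt)=y_i/\sigma_i(\vt).
\]
The first $r$ days serve as burn-in. The next $r$ days give each candidate its own covariance estimate
\[
\bS(\vt)=\frac1r\sum_{i=r+1}^{2r}\be_i(\vt)\be_i(\vt)^\T+n^{-p-1}\bI .
\]
The following $2r$ days are arranged in pairs $(i,i+r)$. For two candidates $\vt$ and $\vt'$, let $\bR_i(\vt,\vt')$ be the diagonal matrix formed from the grid values of
\[
\frac{\sigma_i(\vt')\,\sigma_{i+r}(\vt)}{\sigma_i(\vt)\,\sigma_{i+r}(\vt')},
\]
and set
\begin{align*}
W_i(\vt,\vt')&=w\big(\be_i(\vt'),\be_{i+r}(\vt');\bR_i(\vt,\vt'),\bS(\vt')\big),\\
T(\vt,\vt',\lambda)&=\sum_{i=2r+1}^{3r}\log\big\{1+\psi\big(\lambda W_i(\vt,\vt')\big)\big\}.
\end{align*}
In words, the $\vt$-residuals of two days are exchanged, and $W_i$ records how much worse $\vt'$ fits the altered data. If $\vt$ is correct, the exchange should go unnoticed. Large values of $T$ are therefore evidence against $\vt$.

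Let $\omega=2p+8+22/\nu$, let $\cN\subset\Theta$ be a smallest $n^{-\omega}$-net with respect to $\|\cdot\|_\infty$, and let $N$ be its cardinality. The estimator and the forecast are
\[
\hat\theta_n=\mathop{\rm argmin}_{\vt\in\cN}\ \max_{\vt'\in\cN}\ \max_{1\le k\le n}T(\vt,\vt',2^{-k}),
\qquad
\hat v_n=\log\sigma_{n+1}(\hat\theta_n)-\log\sigma_n(\hat\theta_n),
\]
where ties are broken in a fixed order. The main result is the following bound.

\begin{theorem}\label{th-main}
If Assumption \ref{assu} holds, then, for all $n\ge5$ and $1\le m\le n$,
\[
\E\Big[\min\big\{1,\ m\,\|\hat v_n-v_n\|_m^2\big\}\Big]
\le C\bigg(\frac{\kappa_m\,\log n\,\log(nN)}{n}+\pi_{r,m}\bigg),
\]
where $C$ depends only on $K$, $p$, $\rho$ and $\nu$.
\end{theorem}

The $m(m+1)/2$ entries of $\bG_m$ do not contribute to the complexity term $\log N$. Call $\Theta$ \emph{analytic} if all its functions and kernels have uniformly bounded holomorphic extensions to fixed complex neighborhoods of $[0,1]$ and $[0,1]^2$.

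\begin{cor}\label{cor-main}
Let Assumption \ref{assu} hold with centered Gaussian innovations, and let $m\le n/1000$.

(i) If $\Theta$ is analytic, then $\|\hat v_n-v_n\|_m=O_P(\log^2n/\sqrt{nm})$. For $m=\lfloor n/1000\rfloor$, this is
\[
\|\hat v_n-v_n\|_m=O_P\bigg(\frac{\log^2n}{n}\bigg).
\]

(ii) If $\Theta$ is bounded in the H\"older norm of order $s>2\omega$ and $m=\lfloor n/1000\rfloor$, then
\[
\|\hat v_n-v_n\|_m=O_P\big(n^{-1+\omega/s}\sqrt{\log n}\big)=o_P(n^{-1/2}).
\]
Both statements are uniform in $\theta$ and in the innovation law.
\end{cor}

Consider next the finite-dimensional model of Aue et al.\ (2017). Let $\varphi_1,\ldots,\varphi_M$ be continuous orthonormal functions with span $\cV$, and suppose that every element of $\Theta$ satisfies
\begin{equation}\label{finite}
\delta\in\cV,\quad \int\delta=1,\quad
\alpha(t,s)=\sum_{j,k=1}^Ma_{jk}\varphi_j(t)\varphi_k(s),\quad
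\beta(t,s)=\sum_{j,k=1}^Mb_{jk}\varphi_j(t)\varphi_k(s).
\end{equation}
The condition $\int\delta=1$ fixes the scale factor. Identification is guaranteed by the next assumption.

\begin{assu}\label{assu-id}
The observations come from the strictly stationary nonanticipative solution of \eqref{model}, the true matrix $(a_{jk})$ is nonsingular, and $\int fg\,\vare_1^2$ is not almost surely constant whenever $f,g\in\cV$, $f\ne0$ and $g>0$.
\end{assu}

The last condition holds for all Gaussian innovations with an injective covariance operator.

\begin{theorem}\label{th-par}
Let \eqref{finite} and Assumptions \ref{assu} and \ref{assu-id} hold. If $m\to\infty$, $\pi_{r,m}\to0$ and $\kappa_m\log^2n/n\to0$, then
\[
\|\hat\theta_n-\theta\|_\infty=O_P\bigg(\sqrt{\frac{\kappa_m}{nm}}\,\log n\bigg).
\]
For centered Gaussian innovations and $m=\lfloor n/1000\rfloor$, the error is $O_P(\log n/n)$.
\end{theorem}

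Only about $n$ points per curve enter the tests, although infinitely many are available. The next theorem shows that nothing beyond logarithms can be gained from the others.

\begin{theorem}\label{th-low}
There are absolute constants $K$, $n_0$ and $c>0$ with the following property. Let $\mathcal M$ consist of all models with $\delta=1$, $\alpha=a\in[1/8,1/4]$, $\beta=0$, $\sigma_1=1$ and centered Gaussian innovations that satisfy (A2) and (A3) with constants $K$, $p=7$, $\rho=1/2$ and $\nu=1$. Then, for $n\ge n_0$, for every $m$, and for all estimators $\tilde v$ and $\tilde a$ based on the complete curves $y_1,\ldots,y_n$,
\[
\sup_{\mathcal M}P\big\{\|\tilde v-v_n\|_m\ge c/n\big\}\ge\frac13
\qquad\mbox{and}\qquad
\sup_{\mathcal M}P\big\{|\tilde a-a|\ge c/n\big\}\ge\frac13 .
\]
\end{theorem}

For an analytic class containing these constant triples, the minimax forecast error over the Gaussian innovations allowed by Assumption \ref{assu} thus lies between $1/n$ and $\log^2n/n$.

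The case $M=1$, which was used for the data analysis in Aue et al.\ (2017), admits a simpler estimator without logarithmic loss. With $\varphi=\varphi_1>0$ and $d=1/\int\varphi$, model \eqref{finite} reads
\[
\sigma_i^2=s_i\varphi,\qquad s_{i+1}=d+aq_i+bs_i,\qquad q_i=\int\varphi\,y_i^2 .
\]
Identify $\theta$ with $(a,b)$, and let $\Theta$ be a compact rectangle in $(0,\infty)\times(0,1)$ with $\theta$ in its interior. Let $s_i(\vt)$ be the fitted values and
\[
U_i=\by_i^\T\bigg(\frac1r\sum_{j=1}^r\frac{\by_j\by_j^\T}{q_j}\bigg)^{-1}\by_i .
\]
Define $\tilde\theta_n$ as a minimizer of the sample variance of $\log U_i-\log s_i(\vt)$, $r<i\le n$, and $\tilde\tau_n^2$ as the minimal value. This is a logarithmic proxy regression as in Visser (2011), with a proxy learned from the data.

\begin{theorem}\label{th-clt}
Suppose that the one-factor process is strictly stationary and satisfies (A2), and that the innovations are centered Gaussian with all $\bG_m$ nonsingular. There is an absolute constant $c_1>0$ such that, if $m=\lfloor cn\rfloor$ with $0<c\le c_1$, then $n\tilde\tau_n^2$ and its reciprocal are bounded in probability, and
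\[
\frac{\sqrt{n-r}}{\tilde\tau_n}\,(\tilde\theta_n-\theta)\stackrel{\cD}{\to}N(\mathbf0,\bm\Sigma^{-1}).
\]
Here $\bm\Sigma$ is the stationary covariance matrix of the gradient of $\log s_i(\vt)$ at $\theta$, which is positive definite.
\end{theorem}

The rate is exactly $n$. Since no bound on $\|\bG_m^{-1}\|$ is required, the theorem also covers innovations with analytic paths.

\section{Examples and limitations}
\label{sec:examples}

\subsection{Examples}

If $\vare_1$ is stationary with spectral density at least $c(1+|u|)^{-p-1}$, then its restriction to the grid has spectral density at least $c'm^{-p}$, so that $\|\bG_m^{-1}\|=O(m^p)$. This covers all Ornstein--Uhlenbeck and Mat\'ern processes. Adding an independent centered process, stationary or not, only increases $\bG_m$.

The simulation design of Aue et al.\ (2017) has $\delta=0.01$, $\alpha(t,s)=\beta(t,s)=12t(1-t)s(1-s)$ and Ornstein--Uhlenbeck innovations with unit variance. Here $\E[\|\gamma_k\cdots\gamma_1\|]=O(0.8^k)$, the kernels are polynomials, and part (i) of Corollary \ref{cor-main} applies.

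Gaussianity is not essential. Let $\vare_1=\sum_j\zeta_jf_j$, with arbitrary functions $f_j$ and independent, standardized, uniformly subgaussian coefficients. Then $\bz_1$ is the image of $(\zeta_j)$ under a matrix with orthonormal rows. Hence $\kappa_m\le\max\{2,\sup_j\E[\zeta_j^4]\}$, and $\pi_{r,m}$ is exponentially small for $m\le cr$ by \eqref{subg} below. Under Assumption \ref{assu}, all the rates in Corollary \ref{cor-main} and Theorem \ref{th-par} are retained with $m=\lfloor cr\rfloor$.

For a general law with $\E[(\mathbf u^\T\bz_1)^4]\le k$ for all unit vectors $\mathbf u$, diagonalizing the quadratic form gives $\kappa_m\le km$. As long as $\pi_{r,m}$ is small, the same estimator therefore loses at most logarithms against the rate $\sqrt n$, and it gains the factor $\sqrt{m/\kappa_m}$ without knowing it.

The proof of Theorem \ref{th-main} uses (A3) for one value of $m$ only, and it is unchanged if the operators integrate against any probability measure. It thus applies to discretely recorded returns, with averages over the grid in place of integrals.

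\subsection{Limitations}

Some restriction on the innovations is unavoidable. Suppose that, in the one-factor model, a Gaussian curve is multiplied by an independent lognormal daily factor. Revealing the Gaussian curves leaves a regular scalar GARCH experiment, for which $\sqrt n$ is optimal. In this example $\kappa_m$ is of order $m$.

The level of volatility remains a $\sqrt n$ problem even under the normalization $\E[\vare_1^2(t)]=1$. Take Ornstein--Uhlenbeck innovations, multiply $\delta$, $\alpha$ and $\sigma_1^2$ by $c$, and divide the rate of mean reversion by $c$. This amounts to replacing $\vare_i$ by an Ornstein--Uhlenbeck process with the same diffusion coefficient. By Girsanov's theorem, the divergence per day is only $O((c-1)^2)$.

The lower bound is proved for innovations with an unknown variance function, and it uses a one-factor submodel. No optimality is claimed for a fixed basis with $M\ge2$ or for H\"older classes, and the logarithmic gap in the general case is left open. Finally, $\hat\theta_n$ requires an exhaustive search, its constants have not been optimized, and no numerical study has been carried out.

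\section{Proofs}
\label{sec:proofs}

Throughout, $C$ denotes a constant that may change from line to line.

\subsection{Proofs of Section \ref{sec:structure} results}

\begin{proof}[Proof of Theorem \ref{th-swap}]
(i) The denominator in \eqref{w-def} is not random. The numerator equals
\[
Q(\bD_2\bve_1)+Q(\bD_1\bve_2)-Q(\bD_1\bve_1)-Q(\bD_2\bve_2),
\]
which changes sign when $\bve_1$ and $\bve_2$ are interchanged. Since $\psi$ is odd and bounded, the claim follows.

(ii) Write $\bG=\bG_m$ and
\[
\bB=\bG^{1/2}\bS^{-1}\bG^{1/2},\qquad
\bX=\bG^{-1/2}(\bR-\bI)\bG^{1/2},\qquad
\bY=\bG^{-1/2}(\bR^{-1}-\bI)\bG^{1/2},
\]
and let $D=\|\bX\|_\cS^2+\|\bY\|_\cS^2$. From $(\bI+\bX)(\bI+\bY)=\bI$ it follows that
\begin{equation}\label{xy}
\bX+\bY=-\bX\bY .
\end{equation}
Consequently,
\begin{equation}\label{d-low}
\frac D2\ge|\tr(\bX\bY)|=\tr(\bX+\bY)=\sum_{k=1}^m(R_k+R_k^{-1}-2)\ge\sum_{k=1}^m\log^2R_k .
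\end{equation}
The numerator of $w=w(\bve_1,\bve_2;\bR,\bS)$ is
\[
\Delta=\bz_1^\T\mathbf M_\bX\bz_1+\bz_2^\T\mathbf M_\bY\bz_2,
\qquad
\mathbf M_\bX=\bX^\T\bB\bX+\bX^\T\bB+\bB\bX,
\]
with $\mathbf M_\bY$ defined in the same way. By \eqref{xy},
\[
\E[\Delta]=\tr(\bX^\T\bB\bX)+\tr(\bY^\T\bB\bY)+2\tr(\bX+\bY)-2\tr\{(\bB-\bI)\bX\bY\}.
\]
The error $\bB-\bI$ thus meets only terms of second order in $\bR-\bI$. The first two terms add up to a number in $[3D/4,5D/4]$, the third lies in $[0,D]$ by \eqref{d-low}, and the last is at most $D/4$ in absolute value. Hence $D/2\le\E[\Delta]\le5D/2$. Moreover,
\[
\|\mathbf M_\bX\|_\cS^2\le\tfrac{25}{16}\|\bX\|_\cS^2\,(\|\bX\|_\cS+2)^2\le8\|\bX\|_\cS^2\,(1+\|\bX\|_\cS^2),
\]
so that $\Var(\Delta)\le8\kappa_mD(1+D)$ and $\E[\Delta^2]\le15\kappa_mD(1+D)$.

The denominator of $w$ is $1+\tr(\bB\bX\bB^{-1}\bX^\T)+\tr(\bB\bY\bB^{-1}\bY^\T)$, which lies between $\frac35(1+D)$ and $\frac53(1+D)$. With $u=D/(1+D)$, this gives
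\[
\E[w]\ge0.3\,u\qquad\mbox{and}\qquad\E[w^2]\le42\,\kappa_mu .
\]
Checking the cases $x<-1/2$, $|x|\le1/2$ and $x>1/2$ shows that $1/(1+\psi(x))\le1-x+2x^2$ for all $x$. The expectation in (ii) is therefore at most
\[
1-0.3\lambda u+84\kappa_m\lambda^2u\le1-0.2\lambda u .
\]
Since $u\ge\frac12\min\{1,D\}$, an application of \eqref{d-low} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-kl}]
The sum of the divergences is
\[
\tfrac12\big(\|\bI+\bX\|_\cS^2+\|\bI+\bY\|_\cS^2-2m\big)=\tfrac12D+\tr(\bX+\bY),
\]
and \eqref{d-low} applies to both terms.
\end{proof}

\subsection{Proofs of Section \ref{sec:estimation} results}

Let $\cF_i=\sigma(\sigma_1,\vare_1,\ldots,\vare_i)$ and $\Lambda=n^{1/\nu}$, and denote the error of a candidate by
\[
\ell_i(\vt)=\log\sigma_i(\vt)-\log\sigma_i .
\]
Fix $\vt_0\in\cN$ with $\|\vt_0-\theta\|_\infty\le n^{-\omega}$. The first lemma replaces the errors by quantities with finite memory.

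\begin{lemma}\label{lem-mem}
Let Assumption \ref{assu} hold and let $n$ be large. There are an integer $L\le C\log n$ and random functions
\[
\bar\ell_i(\vt)=F_\vt(\vare_{i-1},\ldots,\vare_{i-L}),\qquad\vt\in\cN,
\]
with measurable maps $F_\vt$ and $F_{\vt_0}=0$, such that the following bounds hold on an event $\Omega_n$ of probability at least $1-C/n$, for all $r<i\le n+1$ and $\vt\in\cN$:
\[
\|\vare_i\|_\infty\le\Lambda,\qquad
\exp\|\ell_i(\vt)\|_\infty\le C\Lambda,\qquad
\|\ell_i(\vt)-\bar\ell_i(\vt)\|_\infty\le C\Lambda^2n^{-\omega}.
\]
The constants, and the meaning of large, depend only on $K$, $p$, $\rho$ and $\nu$.
\end{lemma}

\begin{proof}
Iterating $\sigma_{i+1}^2=\delta+\gamma_i\sigma_i^2$ and using (A2) and the subadditivity of $x\mapsto x^\nu$ shows that $\E[\|\sigma_i^2\|_\infty^\nu]\le C$. Then also $\E[\|y_i^2\|_\infty^\nu]\le C$ and, by (A1), $\E[\sup_\vt\|\sigma_i^2(\vt)\|_\infty^\nu]\le C$. By Markov's inequality, outside an event of probability $C/n$, the functions $\sigma_i^2$, $y_i^2$, $\vare_i^2$ and $\sigma_i^2(\vt)$ are bounded by $\Lambda^2$ for all $i\le n+1$ and $\vt\in\Theta$. Since all true and fitted variances are at least $K^{-1}$, the first two bounds follow.

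For fixed $i>L$, restart \eqref{model} on day $i-L$ from the value $\delta$, with the same innovations. Denote the result by $\bar\sigma_j,\bar y_j$, $i-L\le j\le i$. Then
\[
\sigma_j^2-\bar\sigma_j^2=\gamma_{j-1}\cdots\gamma_{i-L}(\sigma_{i-L}^2-\delta),
\]
so that the $\nu$th moments of $\|\sigma_j^2-\bar\sigma_j^2\|_\infty$ and $\|y_j^2-\bar y_j^2\|_\infty$ are at most $C\rho^{j-i+L}$. Let $\bar\sigma_i(\vt)$ be the volatility fitted to $\bar y_{i-L},\ldots,\bar y_{i-1}$. For $\vt=(\delta',\alpha',\beta')$,
\[
\sigma_i^2(\vt)-\bar\sigma_i^2(\vt)=(\beta')^L\{\sigma_{i-L}^2(\vt)-\delta'\}+\sum_{k=1}^L(\beta')^{k-1}\alpha'(y_{i-k}^2-\bar y_{i-k}^2),
\]
and therefore $\E[\sup_\vt\|\sigma_i^2(\vt)-\bar\sigma_i^2(\vt)\|_\infty^\nu]\le CL\rho^{\nu L}$. Choose $L$ as a sufficiently large multiple of $\log n$. Outside an event of probability $C/n$, both $\sigma_i^2-\bar\sigma_i^2$ and $\sigma_i^2(\vt)-\bar\sigma_i^2(\vt)$ are then bounded by $n^{-\omega}$ for all $r<i\le n+1$ and all $\vt$. For $\vt\ne\vt_0$, the third bound follows with $\bar\ell_i(\vt)=\log\bar\sigma_i(\vt)-\log\bar\sigma_i$.

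For $\vt_0=(\delta',\alpha',\beta')$, the differences $x_i=\sigma_i^2(\vt_0)-\sigma_i^2$ satisfy
\begin{equation}\label{diff}
x_{i+1}=(\delta'-\delta)+(\alpha'-\alpha)y_i^2+(\beta'-\beta)\sigma_i^2+\beta'x_i .
\end{equation}
Hence $\|x_i\|_\infty\le C\Lambda^2(n^{-\omega}+\rho^i)$, which gives the third bound with $\bar\ell_i(\vt_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
By enlarging $C$, it may be assumed that $n$ is large and $\kappa_m\le n$. Define
\[
\cL(\vt)=\E\big[\min\{1,m\|\bar\ell(\vt)-\bar\ell^*(\vt)\|_m^2\}\big],
\]
where $\bar\ell(\vt)$ and $\bar\ell^*(\vt)$ are independent copies of $\bar\ell_i(\vt)$.

\emph{Step 1: Reduction to finite memory.} The residuals are $e_i(\vt')=\exp\{-\ell_i(\vt')\}\vare_i$, and the logarithms of the entries of $\bR_i(\vt,\vt')$ are the grid values of
\[
\ell_i(\vt')-\ell_i(\vt)+\ell_{i+r}(\vt)-\ell_{i+r}(\vt').
\]
Let $\bar W_i$ be obtained from $W_i$ by replacing $\ell$ with $\bar\ell$ in these expressions, while $\bS(\vt')$ is left unchanged. Let $\bar T$ be defined like $T$, with $\bar W_i$ in place of $W_i$ and with the sum restricted to $2r+L<i\le3r$.

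On $\Omega_n$, the entries of $\bS(\vt')$ are at most $C\Lambda^4$ in absolute value, and those of its inverse are at most $n^{p+1}$. The numerator of $W_i$ is a sum of $4m^2$ terms. Each is the product of an entry of $\bS(\vt')^{-1}$, two innovation values, and the exponential of a signed sum of at most six values of $\ell$. Each is thus bounded by $Cn^{p+1}\Lambda^8$. The denominator is $1$ plus a sum of $8m^2$ terms. Each of these is the product of an entry of $\bS(\vt')^{-1}$, an entry of $\bS(\vt')$, and such an exponential with at most eight values, and is bounded by $Cn^{p+1}\Lambda^{12}$. Passing from $\ell$ to $\bar\ell$ multiplies every term by $1+O(\Lambda^2n^{-\omega})$. Both denominators are at least $1$, so that
\[
|W_i-\bar W_i|\le Cn^{2p+6}\Lambda^{22}n^{-\omega}=Cn^{-2}.
\]
For $\lambda\le1$, the function $x\mapsto\log\{1+\psi(\lambda x)\}$ is $2$-Lipschitz and bounded in absolute value by $\log2$. Consequently,
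\begin{equation}\label{t-tbar}
|T(\vt,\vt',\lambda)-\bar T(\vt,\vt',\lambda)|\le L+1\qquad\mbox{on }\Omega_n
\end{equation}
for all $\vt,\vt'\in\cN$ and $\lambda\le1$.

\emph{Step 2: The covariance estimate.} On $\Omega_n$,
\[
\bigg\|\bS(\vt_0)-\frac1r\sum_{i=r+1}^{2r}\bve_i\bve_i^\T\bigg\|\le n^{-p-1}+Cm\Lambda^4n^{-\omega}\le2n^{-p-1}.
\]
By (A3), it follows that $\|\bG_m^{-1/2}\bS(\vt_0)\bG_m^{-1/2}-\bI\|\le1/6+2K/n\le1/5$ outside an event of probability $\pi_{r,m}+C/n$. The $\cF_{2r}$-measurable event
\[
G=\big\{\|\bG_m^{1/2}\bS(\vt_0)^{-1}\bG_m^{1/2}-\bI\|\le1/4\big\}
\]
therefore has probability at least $1-\pi_{r,m}-C/n$.

\emph{Step 3: Exponential bounds.} Given $\cF_{2r}$, the variable $\bar W_i$ depends only on the innovations in the windows $[i-L,i]\subset(2r,3r]$ and $[i+r-L,i+r]\subset(3r,4r]$. Split $\bar T=\bar T_0+\cdots+\bar T_L$ according to the residue of $i$ modulo $L+1$. Each $\bar T_j$ is a sum of at least $r/(2L+2)$ conditionally independent terms. In each term, $\vare_i$ and $\vare_{i+r}$ are independent of $\cF_{2r}$ and of the $\bar\ell$-values that occur.

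If $\vt=\vt_0$, then $\bar W_i$ has the form in part (i) of Theorem \ref{th-swap}, with $\bD_1$ and $\bD_2$ formed from $\exp\{-\bar\ell_i(\vt')\}$ and $\exp\{-\bar\ell_{i+r}(\vt')\}$. Hence $\E[\exp\bar T_j(\vt_0,\vt',\lambda)]=1$, and by convexity
\begin{equation}\label{null}
\E\big[\exp\{\bar T(\vt_0,\vt',\lambda)/(L+1)\}\big]\le1 .
\end{equation}
If $\vt'=\vt_0$, then $\bar W_i=w(\bve_i,\bve_{i+r};\bR,\bS(\vt_0))$, where $\bR$ is formed from $\exp\{\bar\ell_{i+r}(\vt)-\bar\ell_i(\vt)\}$. Choose $\lambda_*=2^{-k}$ with $1/(1680\kappa_m)\le\lambda_*\le1/(840\kappa_m)$, and note that $k\le n$. On $G$, part (ii) of Theorem \ref{th-swap} and convexity give
\begin{equation}\label{alt}
\E\big[\exp\{-\bar T(\vt,\vt_0,\lambda_*)/(L+1)\}\,\big|\,\cF_{2r}\big]
\le\exp\bigg\{-\frac{\lambda_*r\,\cL(\vt)}{20(L+1)}\bigg\}.
\end{equation}

\emph{Step 4: Conclusion.} Let $x=\log(n^2N)$. Apply Markov's inequality and a union bound to \eqref{null} and \eqref{alt}, and then use \eqref{t-tbar}. Outside an event of probability $\pi_{r,m}+C/n$,
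\begin{align*}
\max_{\vt',k}T(\vt_0,\vt',2^{-k})&\le(L+1)(x+1),\\
T(\vt,\vt_0,\lambda_*)&\ge\lambda_*r\,\cL(\vt)/20-(L+1)(x+1)\qquad\mbox{for all }\vt\in\cN .
\end{align*}
By the definition of the estimator, $T(\hat\theta_n,\vt_0,\lambda_*)\le\max_{\vt',k}T(\vt_0,\vt',2^{-k})$. Outside the same event, therefore,
\begin{equation}\label{loss}
\cL(\hat\theta_n)\le\frac{C\kappa_m\log n\,\log(nN)}n .
\end{equation}
The estimator is $\cF_{4r}$-measurable, while $\bar\ell_n$ and $\bar\ell_{n+1}$ are independent of $\cF_{4r}$. Comparing both with an independent copy shows that
\[
\E\big[\min\{1,m\|\bar\ell_{n+1}(\hat\theta_n)-\bar\ell_n(\hat\theta_n)\|_m^2\}\,\big|\,\cF_{4r}\big]\le4\cL(\hat\theta_n).
\]
Since $\hat v_n-v_n=\ell_{n+1}(\hat\theta_n)-\ell_n(\hat\theta_n)$ and $\cL\le1$, the theorem follows from \eqref{loss} and Lemma \ref{lem-mem}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
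With probability at least $1-2e^{-rt^2/2}$, all singular values of an $r\times m$ standard Gaussian matrix, divided by $\sqrt r$, lie within $\sqrt{m/r}+t$ of $1$ (Davidson and Szarek, 2001, Theorem II.13). Since $m\le r/200$, the choice $t=0.009$ shows that $\pi_{r,m}$ is exponentially small. The metric entropy at scale $\eta$ is $O(\log^3(1/\eta))$ for bounded analytic classes in two variables, and $O(\eta^{-2/s})$ for H\"older balls (Kolmogorov and Tikhomirov, 1961). Thus $\log N=O(\log^3n)$ in (i) and $\log N=O(n^{2\omega/s})$ in (ii). In both cases the bound of Theorem \ref{th-main} tends to zero, and Markov's inequality gives the result.
\end{proof}

For the stationary process, let $\sigma_i^\circ(\vt)$ be the volatility fitted from the infinite past. Let $\ell^\circ(\vt)=\log\sigma_0^\circ(\vt)-\log\sigma_0$, and let $\ell^{\circ*}(\vt)$ be an independent copy.

\begin{lemma}\label{lem-id}
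Suppose that (A1), (A2), \eqref{finite} and Assumption \ref{assu-id} hold and that $\E[\|\vare_1\|_\infty^4]<\infty$. Then there are $c_0>0$ and $m_0$ such that, for all $\vt\in\Theta$ and $m\ge m_0$,
\[
P\big\{\|\ell^\circ(\vt)-\ell^{\circ*}(\vt)\|_m\ge c_0\|\vt-\theta\|_\infty\big\}\ge c_0 .
\]
\end{lemma}

\begin{proof}
Otherwise there are $m_k\to\infty$ and $\vt_k\in\Theta$, with $\eta_k=\|\vt_k-\theta\|_\infty>0$, such that
\begin{equation}\label{contra}
\|\ell^\circ(\vt_k)-\ell^{\circ*}(\vt_k)\|_{m_k}/\eta_k\stackrel{P}{\to}0 .
\end{equation}
Along a subsequence, $\vt_k\to(\delta_*,\alpha_*,\beta_*)$ and $(\vt_k-\theta)/\eta_k\to(\dot\delta,\dot\alpha,\dot\beta)\ne0$, where $\int\dot\delta=0$. By \eqref{diff} and dominated convergence, $\{\sigma_i^\circ(\vt_k)^2-\sigma_i^2\}/\eta_k$ converges uniformly, almost surely, to a stationary sequence $x_i\in\cV$ with
\[
x_{i+1}=\dot\delta+\dot\alpha y_i^2+\dot\beta\sigma_i^2+\beta_*x_i .
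\]
The functions $\ell^\circ(\vt_k)$ are almost surely bounded in $k$, so that \eqref{contra} also holds with $\exp(2\ell^\circ)$ in place of $\ell^\circ$. In the limit, $x_0/\sigma_0^2$ coincides with an independent copy of itself. Hence $x_i=c\,\sigma_i^2$ for a deterministic continuous function $c$, and
\begin{equation}\label{id}
c\,(\delta+\alpha y_0^2+\beta\sigma_0^2)=\dot\delta+\dot\alpha y_0^2+\dot\beta\sigma_0^2+\beta_*(c\sigma_0^2)\qquad\mbox{a.s.}
\end{equation}
For each $t$, the integral $\int\{c(t)\alpha(t,s)-\dot\alpha(t,s)\}\sigma_0^2(s)\vare_0^2(s)\,ds$ is thus a function of $\sigma_0$. Assumption \ref{assu-id} yields $\dot\alpha(t,s)=c(t)\alpha(t,s)$.

Since $(a_{jk})$ is nonsingular, the same assumption shows that $\int f\sigma_1^2$ is nondegenerate for every nonzero $f\in\cV$. The law of $\sigma_1^2$ is therefore not concentrated on a proper affine subspace of $\cV$. Now $c\sigma_1^2=x_1\in\cV$ implies $c\cV\subset\cV$, so that $c^j\delta\in\cV$ for all $j$. As $\cV$ has finite dimension and $\delta>0$, the function $c$ solves a nontrivial polynomial equation. Being continuous, it is constant.

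Equation \eqref{id} now says that an affine function of $\sigma_0^2$ vanishes almost surely. Hence $\dot\delta=c\delta$ and $\dot\beta=c(\beta-\beta_*)$. Integrating the first identity gives $c=0$, so that $(\dot\delta,\dot\alpha,\dot\beta)=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-par}]
The difference $\sigma_n^\circ(\vt)^2-\sigma_n^2(\vt)$ is bounded, uniformly in $\vt$, by $\rho^n$ times a random variable with finite $\nu$th moment. Together with Lemmas \ref{lem-mem} and \ref{lem-id}, this gives, for all $\vt\in\cN$ and large $n$,
\[
c_0\min\{1,c_0^2m\|\vt-\theta\|_\infty^2\}
\le\E\big[\min\{1,m\|\ell^\circ(\vt)-\ell^{\circ*}(\vt)\|_m^2\}\big]\le2\cL(\vt)+C/n .
\]
Here $\log N=O(\log n)$, so that \eqref{loss} yields $\cL(\hat\theta_n)=O_P(\kappa_m\log^2n/n)=o_P(1)$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-low}]
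The idea is to draw a covariance of infinite rank at random in such a way that $n$ curves cannot distinguish it from one of rank $J=2n$. Let $f_1,f_2,\ldots$ be independent centered Gaussian processes with covariance $e^{-|t-s|}$, and let $(\zeta_{ij})$ be independent standard normal variables, independent of $f=(f_j)$. Set
\[
\vare_i=\sum_{j=1}^\infty\sqrt{u_j}\,\zeta_{ij}f_j,
\qquad
u_j=\begin{cases}1/J,&j\le J,\\ j^{-4},&j>J.\end{cases}
\]
Given $f$, the $\vare_i$ are independent and identically distributed Gaussian elements of $\cC[0,1]$.

\emph{Step 1: The innovations are admissible.} The covariance matrix $\mathbf O_m$ of $\mathbf f_j$ is that of a first-order autoregression, with smallest eigenvalue at least $\tanh(1/(2m))$. Hence $\tr\mathbf O_m^{-1}\le Cm^2$. Let $J'=\max\{J,4m\}$. Since $\bG_m\ge u_{J'}\sum_{j\le J'}\mathbf f_j\mathbf f_j^\T$, the formula for the mean of an inverse Wishart matrix gives
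\[
\E[\tr\bG_m^{-1}]\le\frac{\tr\mathbf O_m^{-1}}{u_{J'}(J'-m-1)}\le Cm^5 .
\]
Thus $\E[\sum_mm^{-7}\|\bG_m^{-1}\|]\le C$. Conditioning on the $\zeta_{1j}$ shows that $\E[\|\vare_1\|_\infty^4]\le C$. Furthermore, as $n\to\infty$,
\[
\E\bigg[\int\vare_1^2\,\bigg|\,f\bigg]\stackrel{P}{\to}1
\qquad\mbox{and}\qquad
\Var\bigg(\int\vare_1\,\bigg|\,f\bigg)\stackrel{P}{\to}\frac2e .
\]
Call $f$ good if (A3) holds with $p=7$, the first of these quantities is at most $2$, and the second is at least $1/2$. For a large absolute constant $K$ and large $n$, $f$ is good with probability at least $0.95$. Since $\|\gamma_1\|=a\int\vare_1^2$, a good $f$ also satisfies (A2) for $a\le1/4$, and so defines a member of $\mathcal M$.

\emph{Step 2: The terms with $j>J$ are invisible.} Given the $\zeta_{ij}$, the vector $(\vare_1,\ldots,\vare_n)$ is a Gaussian process with covariance $e^{-|t-s|}(\bW+\bH)$. Here $\bW$ and $\bH$ are the sums of $u_j(\zeta_{ij}\zeta_{i'j})_{i,i'\le n}$ over $j\le J$ and $j>J$, and they are independent. The matrix $\bW$ has the Wishart density
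\[
g(\bS)\propto(\det\bS)^{(n-1)/2}\exp(-n\tr\bS)
\]
on the positive definite matrices. Since $\bH\ge\mathbf0$, it follows that $g(\bS-\bH)\le g(\bS)\exp(n\tr\bH)$. The total variation distance between the laws of $\bW+\bH$ and $\bW$ is therefore at most
\[
n\,\E[\tr\bH]=n^2\sum_{j>J}j^{-4}\le\frac1{24n}.
\]
For each $a$, the observations are a fixed function of $(\vare_1,\ldots,\vare_n)$. Deleting all terms with $j>J$ thus changes their unconditional law by at most $1/(24n)$.

\emph{Step 3: Two indistinguishable parameters.} Let $a_0=1/8$ and $a_1=a_0\{1+1/(10n)\}$, and let $P_0$ and $P_1$ be the corresponding unconditional laws of $(y_1,\ldots,y_n)$. Write $q_i=\int y_i^2$, so that $\sigma_{i+1}^2=1+aq_i$.

In the truncated model, reveal $f$ and the vectors $\sigma_i(\zeta_{i1},\ldots,\zeta_{iJ})$, which together determine the observations. Given the past, these vectors have law $N(\mathbf0,\sigma_i^2\bI)$. The ratio $h$ of the variances under $a_1$ and $a_0$ lies in $[1,1+1/(10n)]$. Each day contributes $J(h-1-\log h)/2\le1/(200n)$ to the Kullback--Leibler divergence. By Pinsker's inequality and Step 2, the total variation distance between $P_0$ and $P_1$ is at most $0.05+1/(12n)\le0.1$.

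\emph{Step 4: Separation.} As a function of the data, the target is
\[
v_n(a)=\frac12\log\frac{1+aq_n}{1+aq_{n-1}},
\qquad\mbox{with}\qquad
\frac{dv_n(a)}{da}=\frac{q_n-q_{n-1}}{2(1+aq_n)(1+aq_{n-1})}.
\]
For good $f$ and $a=a_0$, one has $\E[q_i\,|\,f]\le3$. Moreover, by the Karhunen--Lo\`eve expansion, $\int\vare_n^2$ is the sum of $\mu\zeta^2$ and an independent variable, where $\zeta$ is standard normal and $\mu\ge1/2$. Since $q_n=\sigma_n^2\int\vare_n^2$ and $\sigma_n^2\ge1$, it follows that
\[
P\{|q_n-q_{n-1}|\le x\,|\,f\}\le C\sqrt x .
\]
For a small absolute constant $c$, the event $\{|v_n(a_1)-v_n(a_0)|\ge2c/n\}$ therefore has $P_0$-probability at least $0.9$. On this event, at least one of the events $E_k=\{\|\tilde v-v_n(a_k)\|_m\ge c/n\}$, $k=0,1$, occurs. By Step 3, $P_0(E_0)+P_1(E_1)\ge0.8$, so that $P_k(E_k)\ge0.4$ for some $k$. By Step 1, there is a good $f$ for which the conditional probability of $E_k$ is at least $0.35$.

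This proves the first assertion. The second follows in the same way from $a_1-a_0=1/(80n)$.
\end{proof}

The last proof uses the following result (Vershynin, 2012, Theorem 5.39 and Remark 5.40). Let $\bx_1,\ldots,\bx_r$ be independent and identically distributed in $\mathbb R^m$, and suppose that $\mathbf u^\T\bx_1$ has subgaussian norm at most $k$ for all unit vectors $\mathbf u$. For each $\eta>0$ there is $c=c(k,\eta)>0$ such that
\begin{equation}\label{subg}
P\bigg\{\bigg\|\frac1r\sum_{i=1}^r\bx_i\bx_i^\T-\E[\bx_1\bx_1^\T]\bigg\|>\eta\bigg\}\le2e^{-cr}
\qquad\mbox{if }m\le cr .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th-clt}]
\emph{Step 1: The proxy.} Let $\chi_i=\int\varphi^2\vare_i^2$, so that $q_i=s_i\chi_i$. Then
\[
U_i=s_i\,\bz_i^\T\bB\bz_i,
\qquad
\bB^{-1}=\frac1r\sum_{j=1}^r\frac{\bz_j\bz_j^\T}{\chi_j}.
\]
Choose $k$ with $P\{\chi_1>k\}\le1/12$. By the Cauchy--Schwarz inequality, $\E[\bz_1\bz_1^\T1\{\chi_1\le k\}]\ge\bI/2$. Applying \eqref{subg} with $\eta=1/4$ to the vectors $\bz_j1\{\chi_j\le k\}$ shows that $\|\bB\|\le4k$ with probability tending to one, provided that $c\le c_1$ for an absolute constant $c_1$.

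The variable $\chi_1$ is a weighted sum of infinitely many independent $\chi^2$ variables, so that $\E[1/\chi_1]<\infty$. Also $\max_{j\le r}|\bz_j|^2\le2m$ with probability tending to one. Hence $\tr\bB^{-1}\le Cm$ and $\tr\bB\ge m^2/\tr\bB^{-1}\ge m/C$ with probability tending to one. It suffices to argue on the $\cF_r$-measurable event on which $\|\bB\|\le4k$ and $\tr\bB\ge m/C$.

Given $\cF_r$, the variables $Z_i=\bz_i^\T\bB\bz_i/\tr\bB$, $i>r$, are independent copies of $Z=\sum_ju_j\zeta_j^2$. Here the $\zeta_j$ are independent standard normal variables, $\sum_ju_j=1$ and $\max_ju_j\le C/m$. Thus $2/m\le\Var(Z)\le C/m$ and $\E[(Z-1)^8]\le Cm^{-4}$. From $Z\ge\prod_j|\zeta_j|^{2u_j}$ and Jensen's inequality, $\E[Z^{-8}]\le(\E[|\zeta_1|^{-1/2}])^{32}$ for large $m$. Together with
\[
0\le Z-1-\log Z\le(Z-1)^2/Z,
\]
these bounds show that
\begin{equation}\label{proxy}
\log U_i=\log s_i+\mu_n+\xi_i,\qquad r<i\le n,
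\end{equation}
where $\mu_n$ is $\cF_r$-measurable and the $\xi_i$ are centered. Their conditional variance $\tau_n^2$ and fourth moment, given $\cF_{i-1}$, depend only on $\cF_r$ and satisfy $1/(Cn)\le\tau_n^2\le C/n$ and $\E[\xi_i^4\,|\,\cF_{i-1}]\le C\tau_n^4$.

\emph{Step 2: The regression function.} For $\vt=(a',b')$, the logarithm of the value fitted from the infinite past is
\[
h_i(\vt)=\log\bigg(\frac d{1-b'}+a'\sum_{j=0}^\infty(b')^jq_{i-j-1}\bigg).
\]
Let $\varrho<1$ exceed all $b'$ in $\Theta$, and set $V_i=\sum_j\varrho^jq_{i-j-1}$, which has a finite $\nu$th moment. Split the differentiated series at $j=C(1+\log^+V_i)$, as in Berkes et al.\ (2003). This bounds $h_i$ and its first two derivatives by $C(1+\log^+V_i)^2$, uniformly on $\Theta$, and the bound has finite moments of all orders. Almost surely, $\log s_i(\vt)$ and its first two derivatives differ from those of $h_i(\vt)$ by $O(\varrho^i)$, which is negligible for $i>r$. Since $\chi_1$ is nondegenerate, Lemma \ref{lem-id} applies and gives
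\[
\Var\{h_0(\vt)-h_0(\theta)\}\ge|\vt-\theta|^2/C .
\]
In particular, $\bm\Sigma$ is positive definite.

\emph{Step 3: Least squares.} By \eqref{proxy} and the uniform ergodic theorem, the criterion converges in probability to $\Var\{h_0(\vt)-h_0(\theta)\}$, uniformly on $\Theta$. Hence $\tilde\theta_n$ is consistent. Likewise, the Hessian of the criterion converges to $2\bm\Sigma$, uniformly on shrinking neighborhoods of $\theta$. The gradient at $\theta$ is
\[
-\frac2{n-r}\sum_{i=r+1}^n\big\{\nabla h_i(\theta)-\E[\nabla h_0(\theta)]\big\}\xi_i+o_P(\tau_n/\sqrt n).
\]
The summands are martingale differences. After division by $\tau_n\sqrt{n-r}$, their conditional covariance matrices add up to $\bm\Sigma+o_P(1)$, and their conditional fourth moments add up to $O_P(1/n)$. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) and the mean value theorem give the asserted limit with $\tau_n$ in place of $\tilde\tau_n$.

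Finally, the sample standard deviation of $h_i(\tilde\theta_n)-h_i(\theta)$ is $O_P(\tau_n/\sqrt n)$, and that of the $\xi_i$ is $\tau_n\{1+o_P(1)\}$. Therefore $\tilde\tau_n/\tau_n\to1$ in probability, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AHP} Aue, A., Horv\'ath, L. and Pellatt, D.F. (2017). Functional generalized autoregressive conditional heteroskedasticity. \emph{Journal of Time Series Analysis} 38, 3--21. arXiv:1509.03813.

\bibitem{AKRV} Aue, A., K\"uhnert, S., Rice, G. and VanderDoes, J. (2026). An operator-level ARCH model. arXiv:2603.10272.

\bibitem{BBS} Baraud, Y., Birg\'e, L. and Sart, M. (2017). A new method for estimation and model selection: $\rho$-estimation. \emph{Inventiones Mathematicae} 207, 425--517.

\bibitem{BHK} Berkes, I., Horv\'ath, L. and Kokoszka, P. (2003). GARCH processes: structure and estimation. \emph{Bernoulli} 9, 201--227.

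\bibitem{Bi} Birg\'e, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Annales de l'Institut Henri Poincar\'e (B)} 42, 273--325.

\bibitem{Bo} Bollerslev, T. (1986). Generalized autoregressive conditional heteroskedasticity. \emph{Journal of Econometrics} 31, 307--327.

\bibitem{CFHZ} Cerovecki, C., Francq, C., H\"ormann, S. and Zako\"{\i}an, J.-M. (2019). Functional GARCH models: the quasi-likelihood approach and its applications. \emph{Journal of Econometrics} 209, 353--375.

\bibitem{DS} Davidson, K.R. and Szarek, S.J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces, Vol.\ I}, 317--366. North-Holland.

\bibitem{En} Engle, R.F. (1982). Autoregressive conditional heteroscedasticity with estimates of the variance of United Kingdom inflation. \emph{Econometrica} 50, 987--1007.

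\bibitem{Fi} Fiedler, M. (1961). \"Uber eine Ungleichung f\"ur positiv definite Matrizen. \emph{Mathematische Nachrichten} 23, 197--199.

\bibitem{HH} Hall, P. and Heyde, C.C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

\bibitem{HHR} H\"ormann, S., Horv\'ath, L. and Reeder, R. (2013). A functional version of the ARCH model. \emph{Econometric Theory} 29, 267--288.

\bibitem{Ka} Kalbfleisch, J.D. (1978). Likelihood methods and nonparametric tests. \emph{Journal of the American Statistical Association} 73, 167--170.

\bibitem{KT} Kolmogorov, A.N. and Tikhomirov, V.M. (1961). $\varepsilon$-entropy and $\varepsilon$-capacity of sets in functional spaces. \emph{American Mathematical Society Translations, Series 2} 17, 277--364.

\bibitem{Ku} K\"uhnert, S. (2020). Functional ARCH and GARCH models: a Yule--Walker approach. \emph{Electronic Journal of Statistics} 14, 4321--4360.

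\bibitem{KRA} K\"uhnert, S., Rice, G. and Aue, A. (2025). Estimating invertible processes in Hilbert spaces, with applications to functional ARMA processes. arXiv:2407.12221.

\bibitem{LQ} Liang, K.-Y. and Qin, J. (2000). Regression analysis under non-standard situations: a pairwise pseudolikelihood approach. \emph{Journal of the Royal Statistical Society, Series B} 62, 773--786.

\bibitem{PBKR} Podkopaev, A., Bl\"obaum, P., Kasiviswanathan, S. and Ramdas, A. (2023). Sequential kernelized independence testing. In \emph{Proceedings of the 40th International Conference on Machine Learning}.

\bibitem{St} Stein, M.L. (1999). \emph{Interpolation of Spatial Data}. Springer.

\bibitem{Ve} Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, 210--268. Cambridge University Press.

\bibitem{Vi} Visser, M.P. (2011). GARCH parameter estimation using high-frequency data. \emph{Journal of Financial Econometrics} 9, 162--197.

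\bibitem{Yi} Ying, Z. (1991). Asymptotic properties of a maximum likelihood estimator with data from a Gaussian process. \emph{Journal of Multivariate Analysis} 36, 280--296.

\bibitem{ZCS} Zhang, T., Cheng, X. and Singer, A. (2016). Mar\v{c}enko--Pastur law for Tyler's M-estimator. \emph{Journal of Multivariate Analysis} 149, 114--123.

\end{thebibliography}

\end{document}
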